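\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ep}{\varepsilon}
\newcommand{\nab}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\Db}{\bar D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\af}{\mathfrak a}
\newcommand{\Hz}{{}_0H^1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}

\title[Free surface flow without bulk viscosity]{The two-dimensional compressible viscous free surface problem without bulk viscosity: well-posedness and nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

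\begin{document}

\begin{abstract}
We study the two-dimensional barotropic Navier--Stokes equations with a free surface, without surface tension, at the endpoint of the physical range of viscosities where the bulk viscosity is zero. Holomorphic velocity fields then dissipate no energy, and both Korn's inequality and the Lopatinskii--Shapiro condition fail. We show that solvability is decided by the sign of $\rho P'(\rho)-P(\rho)+p_e$ on the free surface, where $P$ is the pressure law and $p_e$ is the external pressure. If this quantity is positive, the problem is locally well-posed for data of any size, and solutions with small bulk viscosity converge at a linear rate. If it is negative at a single point, then generic smooth data have no solution in the same class on any time interval.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}

Let a viscous barotropic fluid occupy a bounded moving domain $\Omega(t)$ in the plane $\mathbb R^2$ or in the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$. Its boundary consists of a free surface $\Sigma(t)$ and a possibly empty rigid wall, which do not meet. Drops and horizontally periodic layers are both included. The density $\rho>0$ and the velocity $u$ obey
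\begin{equation}\label{euler}
\begin{cases}
\dt\rho+\dv(\rho u)=0&\text{in }\Omega(t)\\
\rho(\dt u+u\cdot\nab u)+\nab P(\rho)-\dv\mathbb S(\nab u)=-g\rho e_2&\text{in }\Omega(t)\\
(P(\rho)I-\mathbb S(\nab u))n=p_en&\text{on }\Sigma(t)\\
u=0&\text{on the wall},
\end{cases}
\end{equation}
and $\Sigma(t)$ moves with the fluid. Here $n$ is the outward unit normal, $g,p_e\ge0$ are constants, and $P\in C^\infty(0,\infty)$. The viscous stress is
\[
\mathbb S(\nab u)=\mu(\nab u+\nab u^T-\dv u\,I)+\ep\dv u\,I .
\]
The physical restrictions on the shear viscosity $\mu$ and the bulk viscosity $\ep$ are $\mu>0$ and $\ep\ge0$. We fix $\mu$ and let $\ep$ range over $[0,1]$.

Our subject is the endpoint $\ep=0$, which is Stokes' hypothesis for a two-dimensional fluid. If vectors are identified with complex numbers, the dissipation is then $4\mu\int|\partial_{\bar z}u|^2$. It vanishes on the infinite-dimensional space of holomorphic fields, and no boundary condition on $\Sigma(t)$ rules these out. We will see that they are governed by the sign of
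\begin{equation}\label{adef}
\af(\rho):=\rho P'(\rho)-P(\rho)+p_e .
\end{equation}

\subsection{Reformulation in Lagrangian coordinates}

Fix a smooth, bounded, connected reference domain $\Omega$ with outward unit normal $N$. Split the components of $\partial\Omega$ into a nonempty free part $\Sigma$ and a rigid part $\Sigma_b$. Let $X(t):\Omega\to\Omega(t)$ be the flow map and set
\[
v=\dot X,\qquad F=\nab X,\qquad J=\det F,\qquad \dv_Fw=\operatorname{tr}(\nab w\,F^{-1}),
\]
where a dot stands for $\dt$. Conservation of mass says that $\rho=m/J$, with $m=m(x)>0$ determined by the data. Put $q=P(m/J)-p_e$. The Piola stress is
\[
\T=\A_\ep(F)\nab v+G(F,m),\qquad \A_\ep(F)\nab v=\mathbb S(\nab v\,F^{-1})\cof F,\qquad G(F,m)=-q\cof F .
\]
The tensor $\A_\ep=\A_0+\ep\A'$ is symmetric and nonnegative. The system \eqref{euler} becomes
\begin{equation}\label{lag}
\begin{cases}
m\dot v=\dv\T-gme_2,\quad \dot X=v&\text{in }\Omega\\
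\T N=0&\text{on }\Sigma\\
v=0&\text{on }\Sigma_b\\
X(0)=X_0,\quad v(0)=v_0 .
\end{cases}
\end{equation}
If $X_0$ is an embedding of $\bar\Omega$, then so is $X(t)$ for small $t$, and we recover a solution of \eqref{euler}. Our analysis uses only $J>0$.

\subsection{Complex form of the equations}

For complex numbers we write $a\cdot b=\re(a\bar b)$ for the Euclidean inner product and $ab$ for the complex product. Define
\[
\{f,h\}=\tfrac i2(\partial_1f\,\partial_2h-\partial_2f\,\partial_1h),\qquad Df=J^{-1}\{f,\bar X\},\qquad \Db f=J^{-1}\{X,f\}.
\]
Thus $D$ and $\Db$ are the Eulerian derivatives $\partial_z$ and $\partial_{\bar z}$ pulled back by $X$. We have
\begin{equation}\label{ids}
\{f,h\}=J(Df\,\Db h-\Db f\,Dh),\qquad \dv_Fw=2\re Dw,\qquad \cof\nab w:\nab\phi=2\re\{\phi,\bar w\}.
\end{equation}
Set $S=4\mu\Db v$ and $p=q-\ep\dv_Fv$. The shear stress acts on a vector $a$ by $a\mapsto\frac12S\bar a$, and $\A_0\nab w:\nab\phi=4\mu J\,\Db w\cdot\Db\phi$. Hence \eqref{lag} gives
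\begin{equation}\label{cplx}
DS=\rho(\dot v+ig)+2\Db p\ \text{ in }\Omega,\qquad S=2pn^2\ \text{ on }\Sigma,
\end{equation}
and the second identity is equivalent to $\T N=0$. The weak form of \eqref{lag} is
\begin{equation}\label{weak}
\int_\Omega m(\dot v+ge_2)\cdot\phi+S\cdot\{X,\phi\}-p\cof\nab X:\nab\phi=0
\end{equation}
for all $\phi\in\Hz:=\{\phi\in H^1(\Omega)\mid\phi=0\text{ on }\Sigma_b\}$.

\section{Main results and discussion}

\subsection{Previous work}

Local solvability of the three-dimensional version of \eqref{euler} goes back to Tani \cite{Ta} and Secchi and Valli \cite{SV}. An $L^p$--$L^q$ theory in any dimension was developed by Enomoto, von Below and Shibata \cite{EBS}, and by Zhang \cite{Zh} for the linearized problem with surface tension. This theory is parabolic, and in the plane it requires $\ep>0$.

In three dimensions the value $\ep=0$ is harmless, because the trace-free symmetric gradient satisfies a Korn inequality; see Dain \cite{Da}. Jang, Tice and Wang \cite{JTW1,JTW2} used this to prove local and global results for periodic layers for all $\ep\ge0$. Infinite layers were treated by Gui and Zhang \cite{GZ} in three dimensions and by Sun and Wang \cite{SW} in two and three. The latter paper allows $\ep\ge0$ in three dimensions but assumes $\ep>0$ in two, on account of Korn's inequality. We know of no published existence theorem for the remaining case without a symmetry assumption.

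The same degeneracy is known in linear planar elasticity with zero bulk modulus. Egorov and Sanchez-Palencia \cite{ES} studied the failure of the Lopatinskii--Shapiro condition for the static problem, and conformal surface modes of such media are described in \cite{SSML}. Ill-posedness caused by a wrong sign is familiar for inviscid free surfaces from the work of Ebin \cite{Eb}, and for first order systems from M\'etivier \cite{Me} and Lerner, Nguyen and Texier \cite{LNT}. In the present problem it occurs although the shear viscosity is positive.

\subsection{Local existence and nonexistence}

By \emph{data} we mean a triple $(X_0,v_0,m)\in H^4\times H^3\times H^3$ with $J_0=\det\nab X_0>0$ and $m>0$ on $\bar\Omega$. We write $\rho_0=m/J_0$, and $\norm\cdot_r$ for the norm of $H^r(\Omega)$. The data have \emph{size at most $M$} if
\[
\norm{X_0}_4+\norm{v_0}_3+\norm m_3\le M,\qquad J_0\ge1/M,\qquad m\ge1/M .
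\]
They are \emph{$\ep$-compatible} if the stress $\T_0$ computed from them satisfies
\begin{equation}\label{cc}
\T_0N=0\ \text{ on }\Sigma,\qquad v_0=0\ \text{ and }\ \dv\T_0=gme_2\ \text{ on }\Sigma_b .
\end{equation}
A \emph{solution} on $[0,T]$ is a map $X\in L^\infty_TH^4$ with $v\in L^\infty_TH^3$ and $\inf J>0$ that satisfies \eqref{lag}. The equation then gives $\dot v\in L^\infty_TH^1$, so $(X,v)$ is continuous in $H^{r+1}\times H^r$ for $r<3$. Define
\[
\mathcal E=\norm X_4^2+\norm v_3^2+\norm{\dot v}_1^2,\qquad \D=\norm S_3^2+\ep\norm v_4^2+\norm{\dot v}_2^2+\norm{\ddot v}_0^2,\qquad \mathcal N(T)=\sup_{[0,T]}\mathcal E+\int_0^T\D .
\]

\begin{thm}\label{main1}
For each $M\ge1$ there are $T,C>0$, independent of $\ep\in[0,1]$, with the following properties.
\begin{enumerate}
\item If the data are $\ep$-compatible, have size at most $M$, and satisfy
\begin{equation}\label{sign}
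\af(\rho_0)\ge1/M\quad\text{on }\Sigma,
\end{equation}
then \eqref{lag} has exactly one solution on $[0,T]$, and $\mathcal N(T)\le C$.
\item Let $X$ be such a solution. Let $X^\circ$ be another one, with zero bulk viscosity and data $(X_0^\circ,v_0^\circ,m^\circ)$, where $X_0^\circ=X_0$ on $\Sigma_b$. Then
\begin{equation}\label{stab}
\sup_{[0,T]}\big(\norm{X-X^\circ}_1+\norm{v-v^\circ}_0\big)\le C\big(\norm{X_0-X_0^\circ}_1+\norm{v_0-v_0^\circ}_0+\norm{m-m^\circ}_0+\ep\big).
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
Let $\ep=0$. Let $\mathfrak U$ be the set of $0$-compatible data of class $C^\infty(\bar\Omega)$ such that $\af(\rho_0)<0$ at some point of $\Sigma$, with the $C^\infty$ topology. There is a dense $G_\delta$ subset of $\mathfrak U$ for whose elements \eqref{lag} has no solution on $[0,T]$ for any $T>0$. The set $\mathfrak U$ is nonempty whenever $\af$ takes a negative value.
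\end{thm}

\begin{remark}
For $P=\rho^\gamma$ we have $\af=(\gamma-1)\rho^\gamma+p_e$. So Theorem \ref{main1} applies to all compatible data if $\gamma>1$, and also if $\gamma=1$ and $p_e>0$. Monotonicity of $P$ is not enough, since Theorem \ref{main2} applies when $0<\gamma<1$. With $p_e=0$ it also applies at low densities to the van der Waals law $P=8\theta\rho/(3-\rho)-3\rho^2$ for $1<\theta<27/8$, which is strictly increasing. At an equilibrium $P=p_e$ on the surface and $\af=\rho P'$ there, so for $P'>0$ the obstruction cannot be seen with small data.
\end{remark}

\begin{remark}
By interpolation, \eqref{stab} gives H\"older dependence on the data in $H^{r+1}\times H^r$ for every $r<3$. We do not prove continuity for $r=3$. We also leave open the borderline case $\min_\Sigma\af(\rho_0)=0$ and the problem with surface tension.
\end{remark}

The proofs are organized around three ideas.

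{\bf Coercivity from the pressure}

Formally, a holomorphic displacement $w$ of large wave number $k$ concentrates at $\Sigma$ and obeys $\rho\ddot w+2\af k^2w=0$. So there is a wave equation on the surface if $\af>0$, and a Laplace equation if $\af<0$. The rigorous version is Proposition \ref{garding}: up to terms involving $\Db w$, the linearized pressure controls $\nab w$, with the sign of $\af$. It rests on an inequality of Friedrichs \cite{Fr} for holomorphic functions. The gradient of $\dot w$ is never controlled uniformly in $\ep$. The linearized viscous stress contains a term that appears to need it, and we use the boundary condition $S=2pn^2$ to move this term into the energy.

{\bf The approximation $\ep>0$}

For $\ep>0$ the problem is parabolic, and we solve it in Section \ref{sec_eps}. Section \ref{sec_est} proves estimates independent of $\ep$. As in Jang, Tice and Wang \cite[Section 6]{JTW1}, we first estimate tangential derivatives for the regularized problem and then recover the others from the Lam\'e system with \emph{Dirichlet} conditions. This is essential here, because the Dirichlet problem stays elliptic at $\ep=0$ and the traction problem does not.

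{\bf Growth of differences}

When $\af<0$ we show that the difference of two solutions, started from a small holomorphic wave packet, cannot leave a cone in which it grows rapidly. The computation is a localized form of the weighted energy method for lower bounds; compare Agmon and Nirenberg \cite{AN}. It applies to the exact equation for the difference, so there is no nonlinear remainder to control. Baire's theorem then gives nonexistence.

\subsection{Definitions and terminology}

{\bf Constants and norms.} All constants may depend on $\Omega,\mu,g,p_e$ and $P$. They do not depend on $\ep$ unless we say so. Integrals without a domain are over $\Omega$, and $L^p_TY=L^p(0,T;Y)$. Norms of a flow map $X$ are understood as norms of $X-\mathrm{id}$.

{\bf The tangential derivative.} Let $d\in C^\infty(\bar\Omega)$ be positive in $\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$. Let $Z=\vartheta(d)\nab^\perp d\cdot\nab$ in a collar of $\Sigma$ and $Z=0$ elsewhere, where $\vartheta$ is a cutoff equal to $1$ near $0$. This field is smooth, divergence free, tangent to $\Sigma$, and zero near $\Sigma_b$. Therefore $Z$ is skew-symmetric in $L^2$, and
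\begin{equation}\label{leib}
Z\{f,h\}=\{Zf,h\}+\{f,Zh\}.
\end{equation}
Let $\chi$ be a smooth cutoff equal to $1$ near $\Sigma$ and supported where $|Z|=1$. We extend the Eulerian normal to $\Omega$ by $n=-\chi F^{-T}\nab d/|F^{-T}\nab d|$, a smooth function of $(x,F)$.

\section{The linear problem}\label{sec_lin}

In this section $X$, $m>0$ and a complex function $s$ are given, with $J>0$ and with $F,m,s$ Lipschitz. Constants depend on the $W^{1,\infty}$ norms of $F,m,s$ and on positive lower bounds for $J$ and $m$. Note that $|\nab w|$ is comparable to $|Dw|+|\Db w|$. If $f\in H^1$ and $\beta h\in H^1_0$, then $\int\{f,\beta h\}=0$, that is,
\begin{equation}\label{ibp}
\int\beta\{f,h\}=\int h\{\beta,f\}.
\end{equation}

\subsection{Coercivity}

The second part of the next lemma is a version of Friedrichs' inequality \cite{Fr} with a weight and with uniform constants.

\begin{lem}\label{fried}
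Let $w\in H^1$, let $\norm\beta_{W^{1,\infty}}\le1$, and put $I(w)=\norm w_1(\norm{\Db w}_0+\norm w_0)$.
\begin{enumerate}
\item If $\beta w=0$ on $\partial\Omega$, then $|\int J\beta|Dw|^2|\le CI(w)$.
\item Without any boundary condition, $|\int J\beta(Dw)^2|\le CI(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item follows from $J|Dw|^2=\{w,\bar w\}+J|\Db w|^2$ and \eqref{ibp}.

For the second, the operator $4J\Db D=\dv(JF^{-1}F^{-T}\nab\,\cdot\,)$ is elliptic with Lipschitz coefficients. So there is $\psi\in H^2\cap H^1_0$ with $\Db D\psi=\Db w$, and $w_1=D\psi$ satisfies $\norm{w_1}_1\le C\norm{\Db w}_0$. The function $w_2=w-w_1$ has $\Db w_2=0$. Hence $w_2$ and $(Dw_2)^2\in L^1$ are locally holomorphic functions of $X$.

Let $\chi_0$ be a cutoff equal to $1$ near $\partial\Omega$ and supported where $|\nab d|=1$. The function $\Psi=\chi_0\beta d/\Db d$ is Lipschitz, vanishes on $\partial\Omega$, and satisfies $|\Db\Psi-\beta|\le Cd$. We have $\int J\,\Db\Psi\,(Dw_2)^2=0$. Indeed, this holds if $\Psi$ is cut off at distance $\delta$ from $\partial\Omega$. The gradients of the truncations are uniformly bounded, so we may let $\delta\to0$ by dominated convergence. Using the first item with weight $d$, we obtain
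\[
\Big|\int J\beta(Dw_2)^2\Big|\le C\int Jd\,|Dw_2|^2\le C\norm{w_2}_1\norm{w_2}_0\le CI(w).
\]
Finally, $(Dw)^2-(Dw_2)^2=Dw_1(Dw+Dw_2)$ has $L^1$ norm at most $CI(w)$.
\end{proof}

Since $(\dv_Fw)^2=2|Dw|^2+2\re(Dw)^2$ and $\A'\nab w:\nab w=J(\dv_Fw)^2$, the lemma contains the classical Korn inequality in the form
\begin{equation}\label{korn}
\int\A_\ep\nab w:\nab w\ge c\big(\norm{\Db w}_0^2+\ep\norm w_1^2\big)-C\ep\norm w_0^2 .
\end{equation}

The derivative $G_F$ of $G$ with respect to $F$ is the symmetric tensor given by
\[
G_F\nab w:\nab\phi=J\rho P'(\rho)\dv_Fw\,\dv_F\phi-q\cof\nab w:\nab\phi .
\]
We define another symmetric tensor $\B=\B(F,m,s)$ by
\begin{equation}\label{Bdef}
\B\nab w:\nab\phi=G_F\nab w:\nab\phi-Js\cdot(Dw\,\Db\phi+\Db w\,D\phi).
\end{equation}

\begin{prop}\label{garding}
For each $\alpha>0$ there are $c,\Lambda>0$ such that, for $w\in\Hz$, the inequality
\[
\pm\int\B\nab w:\nab w+\Lambda\big(\norm{\Db w}_0^2+\norm w_0^2\big)\ge c\norm w_1^2
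\]
holds with the plus sign if $\af(\rho)\ge\alpha$ on $\Sigma$, and with the minus sign if $\af(\rho)\le-\alpha$ on the support of $w$.
\end{prop}

\begin{proof}
By \eqref{ids}, $\cof\nab w:\nab w=2J(|Dw|^2-|\Db w|^2)$. Since $\af=\rho P'-q$, it follows that
\[
\B\nab w:\nab w=2J\af(\rho)|Dw|^2+2J\rho P'(\rho)\re(Dw)^2+O(|\nab w||\Db w|).
\]
By the second item of Lemma \ref{fried}, the last two terms have integral $O(I(w))$. Young's inequality now proves the claim with the minus sign. For the plus sign, the function $\af-\max\{\af,\alpha\}$ is Lipschitz and vanishes on $\Sigma$. The first item of the lemma therefore lets us replace $\af$ by $\max\{\af,\alpha\}$, with another error $O(I(w))$.
\end{proof}

\subsection{Lower order terms}

The errors that we can afford have the form $\int f\cdot\phi+h\cdot\Db\phi$. The next lemma puts two kinds of terms into this form.

\begin{lem}\label{lower}
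\begin{enumerate}
\item Let $K\in H^1$ be a matrix field. There are $f,h$ with $|f|\le C(|K|+|\nab K|)$ and $|h|\le C|K|$ such that
\[
\int K:\nab\phi=\int f\cdot\phi+h\cdot\Db\phi\quad\text{for all }\phi\in\Hz.
\]
\item Let $S_1\in H^2$ equal $s$ on $\Sigma$, and let $w\in H^1$. There are $f,h$ with $|f|\le C(1+|\nab S_1|)|\nab w|$ and $|h|\le C|\nab w|$ such that
\[
\int G_F\nab w:\nab\phi+S_1\cdot\{w,\phi\}=\int\B\nab w:\nab\phi+f\cdot\phi+h\cdot\Db\phi\quad\text{for all }\phi\in\Hz.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $Z\phi=ZX\,D\phi+\overline{ZX}\,\Db\phi$, and $|ZX|\ge c$ on the support of $\chi$. Hence $\chi K:\nab\phi=k_1\cdot Z\phi+k_2\cdot\Db\phi$, where $k_1,k_2$ are linear in $K$ with Lipschitz coefficients. We integrate by parts in $k_1\cdot Z\phi$ and in $(1-\chi)K:\nab\phi$. No boundary terms arise, and the first item follows.

For the second, \eqref{ids} gives
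\[
s\cdot\{w,\phi\}=-Js\cdot(Dw\,\Db\phi+\Db w\,D\phi)+2J(s\overline{Dw})\cdot\Db\phi .
\]
The function $\beta=\overline{S_1-s}$ vanishes on $\Sigma$, so \eqref{ibp} gives $\int(S_1-s)\cdot\{w,\phi\}=\re\int\phi\{\beta,w\}$.
\end{proof}

\subsection{The energy estimate}

Now let $F$ and $s$ depend on time and be Lipschitz in $(t,x)$, with constants allowed to depend on these norms. We consider the equation
\begin{equation}\label{lin}
\langle m\ddot w,\phi\rangle+\int(\A_\ep\nab\dot w+\B\nab w):\nab\phi=\int f\cdot\phi+h\cdot\Db\phi+(R+\ep K):\nab\phi,\qquad\phi\in\Hz .
\end{equation}

\begin{prop}\label{energy}
Suppose that $\af(\rho)\ge\alpha>0$ on $[0,T]\times\Sigma$. Let $w\in H^1(0,T;\Hz)$, with $m\ddot w\in L^2_T(\Hz)^*$, solve \eqref{lin}, where $f,h,K,R,\dot R\in L^2_TL^2$. There is an absolutely continuous function $E(t)$, comparable to $\norm{\dot w}_0^2+\norm w_1^2+\norm R_0^2$, such that
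\[
\dot E+c\big(\norm{\Db\dot w}_0^2+\ep\norm{\dot w}_1^2\big)\le C\big(E+\norm f_0\norm{\dot w}_0+\norm h_0^2+\norm{\dot R}_0^2+\ep\norm K_0^2\big).
\]
\end{prop}

\begin{proof}
Set
\[
E=\int m|\dot w|^2+\B\nab w:\nab w-2R:\nab w+\Lambda\big(|\Db w|^2+|w|^2+|R|^2\big).
\]
For large $\Lambda$, comparability follows from Proposition \ref{garding}. Take $\phi=2\dot w$ in \eqref{lin}. Since $\B$ is symmetric,
\begin{multline*}
\dot E+2\int\A_\ep\nab\dot w:\nab\dot w=\int\dot\B\nab w:\nab w-2\dot R:\nab w+\Lambda\,\dt\big(|\Db w|^2+|w|^2+|R|^2\big)\\
+2\int f\cdot\dot w+h\cdot\Db\dot w+\ep K:\nab\dot w .
\end{multline*}
We have $\dt(\Db w)=\Db\dot w+O(|\nab w|)$. The estimate follows from \eqref{korn} and Young's inequality.
\end{proof}

\section{The problem with $\ep>0$}\label{sec_eps}

Solvability for $\ep>0$ is classical. We give a proof in the class that we need, namely $\mathfrak X_T=\{v\in L^2_TH^4\mid\dot v\in L^2_TH^2,\ \ddot v\in L^2_TL^2\}$. If $v\in\mathfrak X_T$, then $(X,v,\dot v)$ is continuous in $H^4\times H^3\times H^1$.

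\begin{prop}\label{parab}
Let $0<\ep\le1$. For $\ep$-compatible data of size at most $M$ there is a solution with $v\in\mathfrak X_T$, where $T=T(M,\ep)>0$. Two solutions with the same data coincide.
\end{prop}

\begin{proof}
In this proof $C$ depends on $M$ and $\ep$, and $C_Q$ depends also on a parameter $Q$. Let $\mathfrak K$ be the set of $\tilde v$ with $\tilde v(0)=v_0$ and
\[
\norm{\tilde v}_{L^2_TH^4}+\norm{\tilde v}_{L^\infty_TH^3}+\norm{\dt\tilde v}_{L^\infty_TH^1}\le Q .
\]
It is closed in $L^2_TH^1$. It is nonempty for $Q\ge C$ and $T\le1$, as one sees by applying the heat flow to an extension of $v_0$. We take $T$ small in terms of $Q$, $M$ and $\ep$.

For $\tilde v\in\mathfrak K$ put $\tilde F=\nab X_0+\int_0^t\nab\tilde v$. Then $\norm{\tilde F}_3\le C$ and $\det\tilde F\ge1/(2M)$. Write $\A=\A_\ep(\tilde F)$ and $G=G(\tilde F,m)$. Their first time derivatives are bounded by $C_Q$ in $H^2$, and their second time derivatives by $C_Q$ in $L^2$.

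By \eqref{cc}, $V_0=m^{-1}\dv\T_0-ge_2$ belongs to $\Hz$. In view of \eqref{korn}, the Galerkin method gives $V$, bounded by $C_Q$ in $L^\infty_TL^2\cap L^2_T\Hz$, with $V(0)=V_0$ and
\begin{equation}\label{Veq}
\langle m\dot V,\phi\rangle+\int(\A\nab V+H):\nab\phi=0,\qquad H=\dot\A\nab v+\dot G,\qquad v=v_0+\int_0^tV .
\end{equation}
Integrating in time and using \eqref{cc}, we obtain
\begin{equation}\label{veq}
\int m(V+ge_2)\cdot\phi+(\A\nab v+G):\nab\phi=0 .
\end{equation}
By Proposition \ref{traction}, $\norm v_r\le C(1+\norm V_{r-2})$ for $r=3,4$ whenever the right side is finite. In particular $\norm v_{L^2_TH^3}\le C_Q$. Hence $\norm{\dot H}_{L^2_TL^2}\le C_Q$, and
\[
\norm H_{L^\infty_TL^2}+\norm{\dot H}_{L^1_TL^2}\le C+C_Q\sqrt T\le C .
\]
Now regard $H$ as given in \eqref{Veq}, and test the Galerkin approximations of this equation with their time derivatives. Since $\A$ is symmetric, integration by parts in time gives $\norm V_{L^\infty_TH^1}+\norm{\dot V}_{L^2_TL^2}\le C$. Thus $\norm v_{L^\infty_TH^3}\le C$ and $\norm H_1\le C_Q$. Proposition \ref{traction}, applied to \eqref{Veq} and then to \eqref{veq}, gives $\norm V_{L^2_TH^2}+\norm v_{L^2_TH^4}\le C$. So for large $Q$ the map $\tilde v\mapsto v$ sends $\mathfrak K$ into $\mathfrak K\cap\mathfrak X_T$.

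Subtract two copies of \eqref{veq} and test with $v^1-v^2$. This gives
\[
\norm{v^1-v^2}_{L^2_TH^1}\le C_Q\norm{\tilde F^1-\tilde F^2}_{L^2_TL^2}\le C_QT\norm{\tilde v^1-\tilde v^2}_{L^2_TH^1}.
\]
The map is therefore a contraction, and its fixed point solves \eqref{lag}. The last estimate applies to any two solutions on successive short intervals, which proves uniqueness.
\end{proof}

\section{Estimates independent of $\ep$}\label{sec_est}

\subsection{Preliminaries}

Throughout this section $0<\ep\le1$, the data are as in Theorem \ref{main1}, and $X$ is a solution with $v\in\mathfrak X_T$ and $\mathcal N(T)\le Q$. We write $C_M$ for constants depending only on $M$, and $C_Q$ for those depending on $M$ and $Q$. We assume that $T$ is small in terms of $M$ and $Q$, and decrease it finitely many times. In particular,
\begin{equation}\label{small}
\int_0^TC_Q(1+\sqrt\D)\le C_Q\sqrt T\le1 .
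\end{equation}
We have $\norm{F-\nab X_0}_2+\norm{v-v_0}_1\le C_QT$. By interpolation,
\begin{equation}\label{low}
\norm F_{5/2}+\norm v_{5/2}\le C_M,\qquad J\ge\frac1{2M},\qquad\af(\rho)\ge\frac1{2M}\ \text{ on }\Sigma .
\end{equation}
We take $s=2qn^2$. Since $H^{5/2}\subset W^{1,\infty}$, the constants in Section \ref{sec_lin} and in Proposition \ref{dirichlet} are of type $C_M$.

\begin{lem}\label{diff}
The function $w=Z^3X$ solves \eqref{lin}, where
\[
\norm f_0\le C_Q(1+\sqrt\D),\qquad\norm h_0+\norm K_0+\norm R_0+\norm{\dot R}_0\le C_Q,\qquad\norm{R(0)}_0\le C_M .
\]
\end{lem}

\begin{proof}
We have $w\in H^1(0,T;\Hz)$, and $\langle m\ddot w,\phi\rangle=-\int Z^2\dot v\cdot Z(m\phi)$ defines an element of $L^2_T(\Hz)^*$. For smooth $\phi$, use $-Z^3\phi$ as the test function in \eqref{weak}. By \eqref{leib} and the last identity in \eqref{ids},
\begin{multline*}
\langle m\ddot w,\phi\rangle+\int\big([Z^3,m]\dot v+gZ^3m\,e_2\big)\cdot\phi\\
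+\sum_{j=0}^3\binom3j\int Z^{3-j}S\cdot\{Z^jX,\phi\}-Z^{3-j}p\,\cof\nab Z^jX:\nab\phi=0 .
\end{multline*}
This extends to $\phi\in\Hz$ by density. The first integral contributes to $f$ a term of norm at most $C_M(1+\norm{\dot v}_2)$. For the other terms we use $H^1\subset L^4$, $H^2\subset L^\infty$ and $H^1\cdot H^2\subset H^1$.

\emph{Shear terms.} The term $j=0$ is $JZ^3S\cdot\Db\phi$. The commutator $Z^3S-4\mu\Db\dot w$ contains at most three derivatives of $v$ and of $F$, and
\begin{equation}\label{Scomm}
\norm{Z^3S-4\mu\Db\dot w}_0\le C_Q .
\end{equation}
So this term gives $\A_0\nab\dot w:\nab\phi$ and a contribution to $h$.

The terms $j=1,2$ have the form $K_1:\nab\phi$, where $K_1$ is a sum of products $Z^2S\,\nab ZX$ and $ZS\,\nab Z^2X$. Thus $\norm{K_1}_0\le C_Q$ and $\norm{K_1}_1\le C_Q\norm S_3$, and the first item of Lemma \ref{lower} applies.

The term $j=3$ is $S\cdot\{w,\phi\}$. Write $S=S_1-2\ep n^2\dv_Fv$. The second summand contributes to $\ep K$. By \eqref{cplx}, $S_1=s$ on $\Sigma$, and
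\[
\norm{\nab S_1}_{L^\infty}\le C\norm{S_1}_3\le C_Q(1+\norm S_3+\ep\norm v_4)\le C_Q(1+\sqrt\D).
\]

\emph{Bulk terms.} The part $-\ep\dv_Fv$ of $p$ gives $\ep\A'\nab\dot w:\nab\phi$. The remaining terms contain at most three derivatives of $v$ and of $F$, and contribute to $\ep K$.

\emph{Pressure terms.} The part $q$ of $p$ gives $(G_F\nab w-R):\nab\phi$, where
\[
R=\big(Z^3q+\rho P'(\rho)\dv_Fw\big)\cof F+3Z^2q\cof\nab ZX+3Zq\cof\nab Z^2X .
\]
The third derivatives of $F$ cancel in the first bracket. So $R$ is a sum of smooth functions of $(x,F,m)$ times products of derivatives of $F$ and $m$ of total order at most three, with at most two derivatives on each factor $F$. Since $\dot F=\nab v\in H^2$ and $\dot m=0$, the bounds on $R$, $\dot R$ and $R(0)$ follow.

Finally, the second item of Lemma \ref{lower} converts $G_F\nab w:\nab\phi+S_1\cdot\{w,\phi\}$ into $\B\nab w:\nab\phi$ and admissible contributions to $f$ and $h$.
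\end{proof}

\subsection{The estimates}

\begin{thm}\label{apriori}
There are $T_0,C_0>0$, depending only on $M$, with the following property. Let $0<\ep\le1$, let the data be as in Theorem \ref{main1}, and let $X$ be a solution with $v\in\mathfrak X_T$, where $T\le T_0$. Then $\mathcal N(T)\le C_0$, and \eqref{low} holds.
\end{thm}

\begin{proof}
We first show that $\mathcal N(T)\le C_M$ under the standing assumptions. Write $V=\dot v$ and $w=Z^3X$. Let $L$ be the second order part of $\dv(\A_\ep(F)\nab\,\cdot\,)$.

Step 1 -- Tangential derivatives

Proposition \ref{energy}, Lemma \ref{diff} and \eqref{small} give
\begin{equation}\label{tan}
\sup_{[0,T]}\big(\norm{Z^3v}_0^2+\norm{Z^3X}_1^2\big)+\int_0^T\norm{\Db\dot w}_0^2+\ep\norm{\dot w}_1^2\le C_M .
\end{equation}

Step 2 -- Time derivatives

The function $V$ satisfies \eqref{Veq} with $\A=\A_\ep(F)$. Here $\norm H_0\le C_M$, $\norm H_1+\norm{\dot H}_0\le C_Q$ and $\norm{V(0)}_1\le C_M$. We have the identity
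\[
\int_0^T\!\!\int m|\dot V|^2+\Big[\int(\tfrac12\A\nab V+H):\nab V\Big]_0^T=\int_0^T\!\!\int(\tfrac12\dot\A\nab V+\dot H):\nab V .
\]
To justify it, test \eqref{Veq} at times $t$ and $t+\tau$ with $(V(t+\tau)-V(t))/(2\tau)$, add, integrate in $t$, and let $\tau\to0$. Put $Y=\sup_{[0,T]}\norm V_1$. Since $\A\ge0$, the identity gives
\begin{equation}\label{Vdot}
\int_0^T\norm{\dot V}_0^2\le C_M(1+Y).
\end{equation}
By \eqref{Veq}, $\norm{LV}_0\le C_M\norm{\dot V}_0+C_Q$. Hence \eqref{ell2} gives
\[
\norm V_2\le C_M\big(\norm{\dot V}_0+\norm{Z^2V}_0\big)+C_Q .
\]
Next take $\phi=ZV$ in the equation of Lemma \ref{diff}. Since $\langle m\ddot w,ZV\rangle=-\int Z^2V\cdot Z(mZV)$, we obtain
\[
\norm{Z^2V}_0^2\le C_M\big(\norm{\Db\dot w}_0+\ep\norm{\dot w}_1\big)\norm V_2+C_Q(1+\sqrt\D).
\]
The last two bounds, with \eqref{tan} and \eqref{Vdot}, show that $\int_0^T\norm V_2^2\le C_M(1+Y)$. Then \eqref{interp} gives $Y^2\le C_M(1+Y)$. Therefore
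\begin{equation}\label{time}
\sup_{[0,T]}\norm V_1^2+\int_0^T\norm V_2^2+\norm{\dot V}_0^2\le C_M .
\end{equation}

Step 3 -- The velocity and the flow map

The momentum equation reads $Lv=mV+\Gamma$. Here $\Gamma-gme_2$ is linear in $(\nab F,\nab m)$, with coefficients that are smooth in $(F,m,\nab v)$. By \eqref{low}, $\norm\Gamma_1\le C_M$, and also $\norm\Gamma_2\le C_Q$. So \eqref{ell2}, \eqref{tan} and \eqref{time} give
\[
\norm v_3\le C_M,\qquad\norm v_4\le C_M\big(\norm V_2+\norm{\dot w}_1\big)+C_Q,\qquad\int_0^T\ep\norm v_4^2\le C_M .
\]
The displacement $\xi=X-X_0$ vanishes on $\Sigma_b$, and $\dt(L\xi-mv)=\Gamma+\dot L\xi$. The right side is bounded by $C_Q$ in the algebra $H^2$. Hence $\norm{L\xi}_2\le C_M+C_QT$. By \eqref{ell2} and \eqref{tan}, $\norm X_4\le C_M$.

Step 4 -- The shear stress

The function $(1-\chi)v$ vanishes on $\partial\Omega$, so \eqref{ell1} gives $\norm{(1-\chi)v}_4\le C_M\norm V_2+C_Q$. The same bound follows for $\norm{(1-\chi)S}_3$.

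By \eqref{cplx}, $\norm{DS}_2\le C_M(\norm V_2+\ep\norm v_4)+C_Q$. On the support of $\chi$, the derivatives $\partial_1,\partial_2$ are complex linear combinations of $Z$ and $D$, with coefficients that are smooth in $(x,F)$. So each third derivative of $S$ there is a combination of $Z^3S$ and $\nab^2DS$ with coefficients bounded by $C_M$, plus terms with at most two derivatives on each of $S$ and $F$. The latter are bounded by $C_Q$ in $L^2$. Using \eqref{Scomm}, we conclude that
\[
\norm S_3\le C_M\big(\norm V_2+\ep\norm v_4+\norm{\Db\dot w}_0\big)+C_Q,\qquad\text{so}\qquad\int_0^T\norm S_3^2\le C_M .
\]

Step 5 -- Conclusion

We have found $C_0=C_0(M)$, which we take larger than $\mathcal E(0)$, such that $\mathcal N(T)\le Q$ implies $\mathcal N(T)\le C_0$ whenever $T\le T(M,Q)$. Choose $Q=2C_0$ and $T_0=T(M,Q)$. Since $\mathcal N$ is continuous, the theorem follows.
\end{proof}

\section{Local well-posedness of \eqref{lag} with $\af>0$}

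\subsection{Differences of solutions}

The next lemma needs no sign condition, and it is used again in Section \ref{sec_non}.

\begin{lem}\label{difference}
Let $X$ be a solution with bulk viscosity $\ep$ and mass density $m$. Let $X^\circ$ be a solution with zero bulk viscosity and mass density $m^\circ$. Let $D,\Db,\A_0$ be those of $X$, and let $\B=\B(F,m,s)$ with $s=2q^\circ(n^\circ)^2$. Then $w=X-X^\circ$ satisfies
\begin{equation}\label{deq}
\int m\ddot w\cdot\phi+(\A_0\nab\dot w+\B\nab w):\nab\phi=\int f\cdot\phi+h\cdot\Db\phi+R:\nab\phi,\qquad\phi\in\Hz,
\end{equation}
where $R=G_F(F,m)\nab w-G(F,m)+G(F^\circ,m^\circ)$ and
\begin{gather*}
|f|\le C(1+|\nab S^\circ|)|\nab w|+C(1+|\dot v^\circ|)|m-m^\circ|+C\ep(1+|\nab^2v|),\\
|h|\le C(|\nab w|+\ep),\qquad|R|+|\dot R|\le C(|\nab w|+|m-m^\circ|).
\end{gather*}
The constant depends only on a bound for the sizes of $(X(t),v(t),m)$ and $(X^\circ(t),v^\circ(t),m^\circ)$.
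\end{lem}

\begin{proof}
Subtracting the two weak forms gives
\begin{multline*}
\int m\ddot w\cdot\phi+(m-m^\circ)(\dot v^\circ+ge_2)\cdot\phi+J(S-S^\circ)\cdot\Db\phi+S^\circ\cdot\{w,\phi\}\\
+\int(G_F\nab w-R+\ep\A'\nab v):\nab\phi=0 .
\end{multline*}
Here $S-S^\circ=4\mu\Db\dot w+O(|\nab w|)$, and $S^\circ=s$ on $\Sigma$. Apply the first item of Lemma \ref{lower} to $\ep\A'\nab v$, and the second with $S_1=S^\circ$. The bound on $\dot R$ follows from
\[
\dot R=\dt\big(G_F(F,m)\big)\nab w+\big(G_F(F^\circ,m^\circ)-G_F(F,m)\big)\nab v^\circ .\qedhere
\]
\end{proof}

\subsection{Local well-posedness}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\ep>0$. Proposition \ref{parab} gives a unique local solution. At each time of existence $t\le T_0$, the triple $(X(t),v(t),m)$ is $\ep$-compatible, and by Theorem \ref{apriori} its size is bounded in terms of $M$. So the solution can be continued by steps of fixed length. The pieces join to an element of $\mathfrak X_T$, because $v$ and $\dot v$ agree at the junctions. We obtain a solution on $[0,T_0]$ with $\mathcal N(T_0)\le C_0$.

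Now let the data be $0$-compatible. By Lemma \ref{compat} there are $\ep$-compatible data $(X_0,v_0^\ep,m)$ with $\norm{v_0^\ep-v_0}_3\le C\ep$. For small $\ep$, the corresponding solutions exist and are uniformly bounded on $[0,T]$, where $T=T_0(M+1)$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence of $(X^\ep,v^\ep)$ converges in $C([0,T];H^{r+1}\times H^r)$ for every $r<3$. The limit solves \eqref{lag} with $\ep=0$. It inherits the bound on $\mathcal N(T)$ and the lower bounds in \eqref{low}.

To prove \eqref{stab}, apply Proposition \ref{energy} to \eqref{deq}. With $\delta=\ep+\norm{m-m^\circ}_0$, we obtain
\[
\dot E\le C\big(1+\norm{S^\circ}_3+\norm{\dot v^\circ}_2\big)(E+\delta^2).
\]
The first factor is integrable in time, so Gronwall's lemma gives \eqref{stab}.

This argument uses the bound on $\D$ only for $X^\circ$. So we may take $X^\circ$ to be the solution just constructed, and $X$ to be any solution with $\ep=0$ and the same data. If the two agree up to time $t$, then by continuity $\af(\rho)$ has a positive lower bound on $\Sigma$ slightly beyond $t$. The estimate shows that they agree there as well. This proves uniqueness.
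\end{proof}

\section{Nonexistence for \eqref{lag} with $\af<0$}\label{sec_non}

In this section $\ep=0$. For an integer $k\ge1$, let $\mathfrak U_k$ be the set of data in $\mathfrak U$ that have a solution on $[0,1/k]$ with
\[
\norm{X(t)}_4+\norm{v(t)}_3\le k,\qquad J\ge1/k .
\]

\begin{prop}\label{nowhere}
Each $\mathfrak U_k$ has empty interior in $\mathfrak U$.
\end{prop}

\begin{proof}
Let $(X_0^\circ,v_0^\circ,m)\in\mathfrak U_k$, with solution $X^\circ$, and let $j\ge1$ be an integer. We construct data $(X_0,v_0,m)\in\mathfrak U$, depending on a parameter $\lambda$, that converge to these data in $C^j$ as $\lambda\to\infty$. We then show that they are not in $\mathfrak U_k$ for large $\lambda$. Constants are independent of $\lambda$, and $O(\lambda^{-\infty})$ denotes a quantity that is $O(\lambda^{-l})$ for every $l$.

Step 1 -- The perturbed data

Choose $x_0\in\Sigma$ with $\af(\rho_0^\circ(x_0))<0$. Let $n_0$ be the Eulerian normal there, and put $\zeta(x)=X_0^\circ(x)-X_0^\circ(x_0)$. Choose a disk $B=B(x_0,r)$, with closure disjoint from $\Sigma_b$, so small that on $\bar B\cap\bar\Omega$
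\[
\af(\rho_0^\circ)\le-c,\qquad|\nab d|=1,\qquad|\zeta|\ge c|x-x_0|,\qquad\zeta\cdot n_0\le|\zeta|/2 .
\]
The last condition can be met because $\zeta\cdot n_0\le C|x-x_0|^2$ in $\bar\Omega$ near $x_0$. It implies $|\lambda^2\zeta-n_0|\ge\frac12(1+\lambda^2|\zeta|)$. Let $\omega=\exp(-1/(r^2-|x-x_0|^2))$ in $B$ and $\omega=0$ outside. Define
\[
\eta=\lambda^{-2j-3},\qquad\psi=\omega\,(\lambda^2\zeta-n_0)^{-2},\qquad X_0=X_0^\circ+\eta\psi .
\]

We now restore compatibility. For a map $Y$, let $\Phi[Y]=4\mu\Db v_0^\circ-2qn^2$, with $\Db,q,n$ computed from $Y$. This is a smooth function of $(x,\nab Y)$, and $\Phi[X_0^\circ]=0$ on $\Sigma$. Set
\[
v_0=v_0^\circ-d\,\frac{\Phi[X_0]-\Phi[X_0^\circ]}{4\mu\Db d},
\]
where $\Db$ is computed from $X_0$. The correction is supported in $\bar B$, and $4\mu\Db v_0=2qn^2$ on $\Sigma$. So the new data lie in $\mathfrak U$ for large $\lambda$. Their $C^j$ distance from the old data is at most $C\eta\lambda^{2j+2}=C/\lambda$.

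Suppose that they lie in $\mathfrak U_k$, with solution $X$. Put $w=X-X^\circ$ and $W=\omega w$. We claim that
\begin{equation}\label{init}
\norm{W(0)}_1\ge c\eta,\qquad\norm{W(0)}_0+\norm{\dot W(0)}_0+\norm{\Db W(0)}_0\le C\eta\lambda^{-2}.
\end{equation}
Let $\varrho=1+\lambda^2|x-x_0|$. Then $|\psi|\le C\varrho^{-2}$, $|\nab\psi|\le C\lambda^2\varrho^{-3}$ and $\norm{\varrho^{-2}}_0\le C\lambda^{-2}$. The lower bound holds because $|\nab(\omega\psi)|\ge c\lambda^2$ when $|x-x_0|\le\lambda^{-2}$. Since $d\le\lambda^{-2}\varrho$ in $B$, we have $|\dot w(0)|\le C\eta d|\nab\psi|\le C\eta\varrho^{-2}$. Finally, the operator $\Db^\circ$ of $X_0^\circ$ annihilates holomorphic functions of $\zeta$, so $|\Db^\circ(\omega\psi)|\le C\varrho^{-2}$. At $t=0$ the coefficients of $\Db-\Db^\circ$ are $O(\eta\lambda^2)=O(\lambda^{-2})$, and $\norm{W(0)}_1\le C\eta$. This proves \eqref{init}.

Step 2 -- The localized equation

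We work on $[0,t_*]$, where $t_*=\lambda^{-3/4}$. On this interval $F$ and $F^\circ$ are uniformly within $C\lambda^{-3/4}$ of $\nab X_0^\circ$. In Lemma \ref{difference} we may therefore write $R=-\B_1\nab w$, where
\[
\B_1=\int_0^1G_F(F-\theta\nab w,m)\,d\theta-G_F(F,m).
\]
The tensor $\B_1$ is symmetric, uniformly Lipschitz in $(t,x)$, and $O(\lambda^{-3/4})$. Put $\B_2=\B+\B_1$, $\nu=4\mu J$, and
\[
U(W,\phi)=-\int\B_2\nab W:\nab\phi+\Lambda\int\Db W\cdot\Db\phi+W\cdot\phi .
\]
By Proposition \ref{garding} with the minus sign, we can fix $\Lambda$ so that $\mathcal U:=U(W,W)$ is comparable to $\norm W_1^2$ for all large $\lambda$.

Use $\omega\phi$ as the test function in \eqref{deq}. Commuting $\omega$ produces the terms
\[
h\cdot(\phi\Db\omega),\quad\nu(\dot w\Db\omega)\cdot\Db\phi,\quad\nu\Db\dot w\cdot(\phi\Db\omega),\quad\B_2\nab w:(\phi\otimes\nab\omega),\quad\B_2(w\otimes\nab\omega):\nab\phi .
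\]
We apply the first item of Lemma \ref{lower} to the last of these. The result is
\begin{equation}\label{loc}
\int m\ddot W\cdot\phi+\nu\,\Db\dot W\cdot\Db\phi-U(W,\phi)=\int f_1\cdot\phi+h_1\cdot\Db\phi,
\end{equation}
where, with $\omega_1=\omega+|\nab\omega|+|\nab^2\omega|$,
\begin{align*}
|h_1|&\le C\omega_1(|w|+|\nab w|+|\dot w|),\\
|f_1|&\le C\omega_1(|w|+|\nab w|+|\Db\dot w|)+C\omega|\nab S^\circ||\nab w| .
\end{align*}

The functions $w,\nab w,\dot w,\nab\dot w$ are uniformly bounded. We have $\omega_1\le C(r^2-|x-x_0|^2)^{-4}\omega$ in $B$, and hence $\omega_1\le\lambda^{1/8}\omega+O(\lambda^{-\infty})$. Using this twice gives
\[
\omega_1|\nab w|\le C\lambda^{1/4}(|\nab W|+|W|)+O(\lambda^{-\infty}),
\]
and likewise for $\omega_1|\Db\dot w|$. Moreover, $\nab S^\circ(t)$ is bounded in $H^1$, and so in $L^l$ for every finite $l$. Its restriction to $\{|\nab S^\circ|>\lambda^{1/8}\}$ therefore has $L^2$ norm $O(\lambda^{-\infty})$. Altogether,
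\begin{equation}\label{fh}
\begin{split}
\norm{h_1}_0&\le C\lambda^{1/4}\big(\norm W_1+\norm{\dot W}_0\big)+O(\lambda^{-\infty}),\\
\norm{f_1}_0&\le C\lambda^{1/4}\big(\norm W_1+\norm{\dot W}_0+\norm{\Db\dot W}_0\big)+O(\lambda^{-\infty}).
\end{split}
\end{equation}

Step 3 -- An invariant cone

Let $b=\lambda^{2/3}$ and $\ell(t)=\lambda e^{-bt}$. For large $\lambda$ we have $\lambda/2\le\ell\le\lambda$ on $[0,t_*]$. Define $\phi=\dot W-\ell W$ and
\[
\mathcal K=\int m|\phi|^2,\qquad\mathcal P_1=\ell^2\int m|W|^2,\qquad\mathcal P_2=\ell\int\nu|\Db W|^2,\qquad\mathcal P=\mathcal P_1+\mathcal P_2 .
\]
Put $\mathcal L=\mathcal U-\mathcal K-\mathcal P$, $\mathcal Z=\mathcal U+\mathcal K+\mathcal P$ and $\partial_\ell=\frac d{dt}-2\ell$. We test \eqref{loc} with $2\phi$ and treat the terms in turn.

We have $\ddot W=\dot\phi+\ell\phi+(\ell^2-b\ell)W$ and $\partial_\ell\mathcal P_1=2\ell^2\int mW\cdot\phi-2b\mathcal P_1$. Hence
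\begin{align*}
2\int m\ddot W\cdot\phi&=\partial_\ell(\mathcal K+\mathcal P_1)+4\ell\mathcal K+2b\mathcal P_1-2b\ell\int mW\cdot\phi\\
&\ge\partial_\ell(\mathcal K+\mathcal P_1)+(4\ell-b)\mathcal K+b\mathcal P_1 .
\end{align*}
Next, $\Db\dot W=\Db\phi+\ell\Db W$ and $\dt(\Db W)=\Db\dot W+O(|\nab W|)$. Hence
\[
2\int\nu\,\Db\dot W\cdot\Db\phi=2\int\nu|\Db\phi|^2+\partial_\ell\mathcal P_2+b\mathcal P_2+O\big(\ell\norm{\Db W}_0\norm W_1\big),
\]
and the error is $O(\lambda^{1/2}\mathcal Z)$. The form $U$ is symmetric, with coefficients that are Lipschitz in time, so
\[
2U(W,\phi)=\partial_\ell\,\mathcal U+O(\mathcal U).
\]
For the right side of \eqref{loc}, note that $\norm W_1^2+\norm{\dot W}_0^2\le C\mathcal Z$ and $\norm{\Db\dot W}_0^2\le2\norm{\Db\phi}_0^2+C\lambda\mathcal Z$. By \eqref{fh}, for large $\lambda$,
\begin{align*}
2\Big|\int f_1\cdot\phi+h_1\cdot\Db\phi\Big|&\le\ell\mathcal K+C\lambda^{-1}\norm{f_1}_0^2+\int\nu|\Db\phi|^2+C\norm{h_1}_0^2\\
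&\le\ell\mathcal K+2\int\nu|\Db\phi|^2+C\lambda^{1/2}\mathcal Z+O(\lambda^{-\infty}).
\end{align*}
Combining these four relations gives
\[
\partial_\ell\mathcal L\ge(3\ell-b)\mathcal K+b\mathcal P-C_1\lambda^{1/2}\mathcal Z-O(\lambda^{-\infty}).
\]
Now $\mathcal Z=\mathcal L+2(\mathcal K+\mathcal P)$, and $3\ell-b\ge b\ge2C_1\lambda^{1/2}$ for large $\lambda$. Therefore
\begin{equation}\label{cone}
\dot{\mathcal L}\ge(2\ell-C_1\lambda^{1/2})\mathcal L-O(\lambda^{-\infty}).
\end{equation}

Step 4 -- Conclusion

By \eqref{init}, $\mathcal K(0)+\mathcal P(0)\le C\eta^2\lambda^{-2}$, so $\mathcal L(0)\ge c\eta^2$. The number $\eta$ is a fixed power of $\lambda$. So for large $\lambda$, \eqref{cone} gives $\dot{\mathcal L}\ge\frac\lambda2\mathcal L$ as long as $\mathcal L\ge c\eta^2/2$. This condition therefore persists on $[0,t_*]$, and
\[
\mathcal L(t_*)\ge c\,\lambda^{-4j-6}\exp(\lambda^{1/4}/2).
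\]
On the other hand $\mathcal L\le\mathcal U\le C$, because both solutions obey the bounds that define $\mathfrak U_k$. This is a contradiction for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The set $\mathfrak U$ is a relatively closed subset of an open subset of a Fr\'echet space, so it is a Baire space. Each $\mathfrak U_k$ is closed in $\mathfrak U$. Indeed, along a convergent sequence of data in $\mathfrak U_k$ the equation bounds $\dot v$ in $L^\infty_TH^1$, and we can pass to the limit as in the proof of Theorem \ref{main1}. Any data in $\mathfrak U$ that have a solution belong to some $\mathfrak U_k$. By Proposition \ref{nowhere} and Baire's theorem, the complement of $\bigcup_k\mathfrak U_k$ is a dense $G_\delta$.

If $\af(\rho_*)<0$, take $X_0=\mathrm{id}$ and $m=\rho_*$, and apply Lemma \ref{compat} to the zero velocity. This gives an element of $\mathfrak U$.
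\end{proof}

\appendix

\section{Compatibility conditions}

A direct computation shows that, for $a,\xi\in\mathbb R^2$ and $\xi'=F^{-T}\xi$,
\begin{equation}\label{symbol}
\big(\A_\ep(F)(a\otimes\xi)\big)\xi=J\big(\mu|\xi'|^2a+\ep(a\cdot\xi')\xi'\big).
\end{equation}
For $|\xi|=1$ this is a positive definite matrix acting on $a$, uniformly in $\ep\in[0,1]$.

\begin{lem}\label{compat}
Let $(X_0,v_0,m)$ have size at most $M$, with $v_0=0$ on $\Sigma_b$, and let $\T_0$ be its stress for some $\ep\in[0,1]$. There is $v_1\in H^3$, smooth if the data are smooth, such that $(X_0,v_0+v_1,m)$ is $\ep$-compatible and
\[
\norm{v_1}_3\le C_M\big(\norm{\T_0N}_{H^{3/2}(\Sigma)}+\norm{\dv\T_0-gme_2}_{H^{1/2}(\Sigma_b)}\big).
\]
In particular, $\norm{v_1}_3\le C_M\ep$ if the data are $0$-compatible.
\end{lem}

\begin{proof}
Let $A_N$ be the matrix in \eqref{symbol} with $F=\nab X_0$ and $\xi=N$. By the inverse trace theorem we may choose $v_1$ vanishing on $\partial\Omega$, with
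\[
\partial_Nv_1=-A_N^{-1}\T_0N\ \text{ on }\Sigma,\qquad\partial_Nv_1=0\ \text{ and }\ \partial_N^2v_1=-A_N^{-1}(\dv\T_0-gme_2)\ \text{ on }\Sigma_b .\qedhere
\]
\end{proof}

\section{Elliptic and interpolation estimates}

Recall that $L$ is the second order part of $\dv(\A_\ep(F)\nab\,\cdot\,)$.

\begin{prop}\label{dirichlet}
Let $\ep\in[0,1]$, $r\in\{2,3,4\}$ and $u\in H^r$. With a constant depending only on $\norm F_{5/2}$ and $\inf J$,
\begin{equation}\label{ell1}
\norm u_r\le C\big(\norm{Lu}_{r-2}+\norm u_{H^{r-1/2}(\partial\Omega)}+\norm u_0\big).
\end{equation}
If $u=0$ on $\Sigma_b$, then also
\begin{equation}\label{ell2}
\norm u_r\le C\big(\norm{Lu}_{r-2}+\norm{Z^ru}_0+\norm u_0\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{symbol}, $L$ is strongly elliptic, uniformly in $\ep$. So \eqref{ell1} is the standard estimate for the Dirichlet problem \cite{ADN}. The coefficients lie in $H^{5/2}\subset W^{1,\infty}\cap W^{2,4}$. This suffices for the proof by freezing coefficients, since the commutator terms $\nab\A_\ep\nab^3u$ and $\nab^2\A_\ep\nab^2u$ are of lower order.

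In a collar of $\Sigma$, with arclength on $\Sigma$ and $d$ as coordinates, $Z$ is a nonvanishing multiple of the arclength derivative. Expand $y\in H^1$ in a Fourier series in arclength. The fundamental theorem of calculus in the variable $d$ bounds $|k||\hat y(k,0)|^2$ by the integral of $C|k||\hat y|(|\partial_d\hat y|+|\hat y|)$ across the collar. Summing in $k$ gives
\[
\norm y_{H^{1/2}(\Sigma)}^2\le C\big(\norm{Zy}_0+\norm y_0\big)\norm y_1 .
\]
With $y=Z^{r-1}u$ we obtain $\norm u_{H^{r-1/2}(\Sigma)}^2\le C(\norm{Z^ru}_0+\norm u_{r-1})\norm u_r$. Inserting this in \eqref{ell1} and interpolating $\norm u_{r-1}$ proves \eqref{ell2}.
\end{proof}

For $\ep>0$ the form of $\A_\ep$ is coercive by \eqref{korn}. The usual regularity theorem for coercive variational problems, proved by difference quotients, then reads as follows.

\begin{prop}\label{traction}
Let $\ep>0$, $r\in\{2,3,4\}$, $K\in H^{r-1}$ and $f\in H^{r-2}$. Suppose that $u\in\Hz$ satisfies $\int(\A_\ep(F)\nab u+K):\nab\phi=\int f\cdot\phi$ for all $\phi\in\Hz$. Then $u\in H^r$ and
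\[
\norm u_r\le C\big(\norm K_{r-1}+\norm f_{r-2}+\norm u_0\big),
\]
where $C$ depends on $\ep$, $\norm F_3$ and $\inf J$.
\end{prop}

Finally, we use the inequality
\begin{equation}\label{interp}
\sup_{[0,T]}\norm V_1^2\le C\Big(\norm{V(0)}_1^2+\int_0^T\norm V_2^2+\norm{\dot V}_0^2\Big),
\end{equation}
in which $C$ is independent of $T$. It follows by extending $V$ to the whole plane or cylinder and differentiating the squared $H^1$ norm of the extension.

\end{document}
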